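# Parametric correlations of the quantum time delay to all orders for many open channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the form factor $K(\tau,x,y,M)$ of the Wigner time delay when the number of channels $M$ is proportional to the Heisenberg time. Quantum corrections then become of order one at $\tau\sim M^{-1/2}$. For almost all large regular quantum graphs with equi-transmitting vertices and leads, we determine the limit of the exact form factor on this scale. We prove that all orbit pairs other than those related by 2-encounters are negligible, and we sum the remaining pairs to all orders, including parametric correlations and the whole GOE-GUE transition. The result is a single elementary integral, and we show that Random Matrix Theory gives the same function.

## 1 Introduction

The universal fluctuations of chaotic quantum systems are described by Random Matrix Theory (RMT), and periodic orbit theory explains them by pairs of orbits that differ only in close self-encounters. For closed systems the first such pairs were found by Sieber and Richter [1]. The resulting series for the spectral form factor was summed in [2] and continued beyond the Heisenberg time in [3]. The method has been applied to parametric correlations [4, 5], to the GOE-GUE transition [5, 6] and to quantum graphs [7]. These calculations select certain families of orbit pairs and assume that the others do not contribute.

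For the Wigner time delay of an open system, RMT gives the two-point correlation function for any number of channels $M$, parameter difference $x$ and symmetry breaking parameter $y$ [8, 9]. Kuipers and Sieber [10] expanded its Fourier transform $K(\tau,x,y,M)$ in periodic orbits. They found agreement with RMT up to order $\tau^9$ for the GUE, $\tau^7$ for the GOE and $\tau^5$ in the transition. They left open whether further orbit pairs contribute, and they could compare the exponential dependence on $y\tau$ with RMT only after expanding it. Later semiclassical work has mostly concerned moments of delay times; see [11] and the reviews [12, 13].

If the classical dwell time is fixed, then $M$ grows in proportion to the Heisenberg time in the semiclassical limit. Deviations from classical decay then appear at $\tau\sim M^{-1/2}$ [14, 15, 16]. On this scale infinitely many terms of the expansion are of the same size, so no truncation is sufficient. The closest earlier work is that of Gutkin and Osipov [17, 18]. For open graphs without time reversal symmetry and without external parameters, they summed the diagrams with 2-encounters and obtained the function $\sinh(z/2)/(z/2)$ of truncated unitary matrices. They discarded the other diagrams by counting powers term by term, without a bound on their sum.

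In this article we prove a limit theorem for the exact form factor of open regular quantum graphs on this time scale, with both parameters $x$ and $y$. The main step is a bound on the total contribution of all orbit pairs, however many encounters they have and however these overlap. We then sum the surviving pairs in closed form and obtain the same function from RMT, without expanding in $y\tau$. The limit $y\tau\to\infty$ at $x=0$ proves the limiting form factor of [18] for these graphs.

Section 2 defines the model and states the result, and section 3 treats the RMT integral. Section 4 gives the exact periodic orbit expansion. The off-diagonal terms are bounded and evaluated in section 5 and summed in section 6. We conclude in section 7.

## 2 The form factor for the time delay

Let $G$ be a simple graph with $V$ vertices, all of degree $d\ge3$. We write $q=d-1$, and $N=dV$ is the number of directed bonds. The bonds at each vertex are numbered in an arbitrary way, and leads are attached to every vertex, $M$ in total. Scattering at a vertex is described by a fixed symmetric unitary matrix. We assume that its $d\times d$ bond-to-bond block $\sigma$ is equi-transmitting [19],

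$$
\sigma_{aa}=0,\qquad |\sigma_{ac}|^2=\rho/q\quad(a\ne c),\qquad 0<\rho<1 .
$$

Thus $\rho$ is the classical probability of surviving one step. The only other property of $\sigma$ that will enter is

$$
\omega=\frac{\mathrm{Tr}\,(\sigma\sigma^\dagger)^2}{d\rho^2}-1 . \tag{1}
$$

An example with perfect coupling, as in [10], has a prime $d\equiv1 \pmod 4$ and one lead per vertex. The vertex matrix is the symmetric Paley conference matrix of size $d+1$, divided by $\sqrt d$. Then $\sigma\sigma^\dagger$ is a projector of rank $q$, and

$$
M=\frac Nd,\qquad \rho=1-\frac MN,\qquad \omega=\frac{M}{N-M}. \tag{2}
$$

A wave crosses a bond $e$ in unit time and acquires the phase $\phi_e+X\xi_e\pm\theta_e$, where the sign depends on the direction. Here $X$ is the external parameter. The families $\phi$, $\xi$ and $\theta$ are independent of each other. The $\phi_e$ are independent and uniform on $[0,2\pi)$, and the others are centred Gaussian with

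$$
\langle\xi_e\xi_f\rangle=\frac{2\pi^2}{N}\Big(\delta_{ef}-\frac2N\Big),\qquad
\langle\theta_e\theta_f\rangle=\frac{y}{2N}\,\delta_{ef}. \tag{3}
$$

The first covariance enforces $\sum_e\xi_e=0$, which removes the drift of the spectrum with $X$. The $\theta_e$ describe a magnetic field.

Let $U_X$ be the $N\times N$ sub-unitary matrix that propagates the amplitudes on the directed bonds by one step. The determinant of the scattering matrix at quasi-energy $E$ is proportional to $e^{iNE}\,\overline{\det(1-e^{iE}U_X)}/\det(1-e^{iE}U_X)$ [20, 21]. Hence

$$
\tau_W(E,X)=-\frac iM\frac{\partial}{\partial E}\ln\det S=\frac1M\Big(N+2\,\mathrm{Re}\sum_{t\ge1}e^{iEt}\,\mathrm{Tr}\,U_X^t\Big),
$$

where a bound state is counted as a resonance of zero width. The Heisenberg time is $N$. The Fourier transform of the two-point function of $\tau_W$, normalised by the mean delay, is

$$
K(\tau,x,y,M)=\frac1N\Big\langle \mathrm{Tr}\,U_{x/2}^t\;\overline{\mathrm{Tr}\,U_{-x/2}^t}\Big\rangle,\qquad \tau=\frac tN . \tag{4}
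$$

The average is over the phases, with the graph held fixed. As in [10] we put $B=\pi^2x^2$.

The result involves $g(r)=e^{-\tilde yr}+e^{-\tilde y(1-r)}$ and

$$
F(z,\tilde y)=(1+e^{-\tilde y})\frac{\sinh(z/2)}{z/2}+\int_0^1 g(r)\,\frac{e^{z(1/2+2r(1-r))}-e^{z(r-1/2)}}{1+2r}\,dr . \tag{5}
$$

For $\tilde y=\infty$ we take $g=1$ at $r=0,1$ and $g=0$ in between.

**Theorem.** *Fix $d$ and $\sigma$, and choose $G$ uniformly among the $d$-regular graphs with $N$ directed bonds. Let $N\to\infty$ with*

$$
t/\sqrt N\to s\in(0,\infty),\qquad B/N\to b\in[0,\infty),\qquad y\tau\to\tilde y\in[0,\infty].
$$

*Then, in probability with respect to $G$,*

$$
\frac{K(\tau,x,y,M)}{\tau\rho^te^{-B\tau}}\longrightarrow e^{(2b-\beta)s^2}F\big((\omega-\beta)s^2,\tilde y\big),\qquad
\beta=\frac{(q-1)(e^{2b}-1)}{qe^{2b}-1}. \tag{6}
$$

The proof occupies sections 4 to 6. If $B=o(N)$, the limit is $F(\omega s^2,\tilde y)$.

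The RMT formula of [9] assumes that the loss and the perturbation in a single step are small. To reach this regime in the example (2), we let $d\to\infty$ and $b\to0$ in (6), keeping $M\tau^2=s^2/d$ and $B\tau^2=bs^2$ fixed. Since $\beta=2b+O(b^2)$ uniformly in $q$, the right-hand side of (6) tends to

$$
F\big((M-2B)\tau^2,\;y\tau\big). \tag{7}
$$

## 3 Results from Random Matrix Theory

We start from equations (2) and (4) of Fyodorov, Savin and Sommers [9], for perfect coupling and with the parameters scaled as in [10]. For $\tau<1$ the Fourier transform is

$$
K^{\rm RMT}=\iint d\lambda_1d\lambda_2\,\frac{4\tau^2}{R^2}\Big(\frac{1+\lambda}{\lambda_1+\lambda_2}\Big)^M e^{-BQ+y(\lambda^2+1-2\lambda_2^2)/8}\;\Gamma .
$$

Here $\lambda=\lambda_1\lambda_2-2\tau$, the domain is $\lambda_1,\lambda_2\ge1\ge\lambda$, and

$$
\begin{aligned}
R&=\lambda_1^2+\lambda_2^2+\lambda^2-2\lambda\lambda_1\lambda_2-1,\qquad
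Q=\tfrac14(2\lambda_1^2\lambda_2^2-\lambda^2-\lambda_1^2-\lambda_2^2+1),\\
\Gamma&=(1-\lambda^2)\Big(1+\frac{yR}4\Big)\cosh\alpha+\Big[\lambda_2^2-\lambda_1^2+\frac{yR}4(2\lambda_2^2+\lambda^2-1)\Big]\sinh\alpha,
\end{aligned}
$$

with $\alpha=y(1-\lambda^2)/8$. We let $\tau\to0$ such that $M\tau^2$, $B\tau^2$ and $y\tau$ have finite limits, and write $z=\lim(M-2B)\tau^2$ and $\tilde y=\lim y\tau$.

Substitute $\lambda_1=1+2\tau a$, $\lambda_2=1+2\tau r$ and $\lambda=1-2\tau c$, so that $c=1-a-r-2\tau ar\ge0$. With $D=1-4ar$ and $\varphi=a+r+2ar-\frac12$ we have, uniformly on the domain,

$$
R=4\tau^2D+O(\tau^3),\qquad
\ln\frac{1+\lambda}{\lambda_1+\lambda_2}=-\tau+\tau^2\varphi+O(\tau^3),\qquad
Q=\tau+2\tau^2\varphi+O(\tau^3).
$$

To take the limit under the integral, note that $\Gamma=O(\tau c)$ and

$$
R=(\lambda_1-\lambda_2)^2+(1-\lambda)(2\lambda_1\lambda_2-1-\lambda)\ge4\tau^2\big[(a-r)^2+c\big].
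$$

After division by $\tau e^{-(M+B)\tau}$, the integrand in $a$ and $r$ is therefore $O([(a-r)^2+c]^{-1})$. The map $(a,r)\mapsto(a-r,c)$ is injective with Jacobian at least 2 in modulus. So the integrand is bounded in $L^{5/4}$ and hence uniformly integrable. The limit of $K^{\rm RMT}/(\tau e^{-(M+B)\tau})$ is thus

$$
\iint_{a,r\ge0,\;a+r\le1}\frac{e^{z\varphi}}{D^2}\Big[e^{-\tilde yr}(2-4a+\tilde yD)+e^{-\tilde y(1-a)}(2-4r-\tilde yD)\Big]\,da\,dr .
$$

We restrict to $\varphi\le1-\epsilon$, which excludes the zero of $D$, and interchange $a$ and $r$ in the second term. The bracket becomes $(2-4a)g(r)-Dg'(r)$. Now we use $\varphi$ and $r$ as variables, with $da=d\varphi/(1+2r)$. At fixed $\varphi$ one finds $\partial_r[(1+2r)D]=(1+2r)(2-4a)$, so the integrand is a total derivative,

$$
-e^{z\varphi}\,\frac{\partial}{\partial r}\Big[\frac{g(r)}{(1+2r)D}\Big]\,dr\,d\varphi .
$$

For $|\varphi|\le\frac12$ the variable $r$ runs from $0$ to $\varphi+\frac12$, and $D=1$ at both ends. This range gives

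$$
g(0)\frac{\sinh(z/2)}{z/2}-\int_0^1\frac{g(r)\,e^{z(r-1/2)}}{1+2r}\,dr .
$$

For $\varphi>\frac12$ the ends are $r_0$ and $1-r_0$, where $\varphi=\frac12+2r_0(1-r_0)$ and $D=(1-2r_0)^2$. As $\epsilon\to0$ this range gives

$$
\int_0^{1/2}g(r_0)\,e^{z(1/2+2r_0(1-r_0))}\Big[\frac1{1+2r_0}+\frac1{3-2r_0}\Big]\,dr_0 .
$$

The two parts add up to (5), and so

$$
\frac{K^{\rm RMT}(\tau,x,y,M)}{\tau e^{-(M+B)\tau}}\longrightarrow F(z,\tilde y). \tag{8}
$$

This agrees with (7). In both cases the form factor has been divided by the classical survival probability, which is $e^{-M\tau}$ here and $\rho^t$ on the graph.

## 4 Periodic orbit expansion

By an orbit $\gamma$ we mean a closed walk of length $t$, with a starting point and a direction, that never backtracks, also when read cyclically. Its amplitude $A_\gamma$ is the product of the elements of $\sigma$ along it, so $|A_\gamma|^2=(\rho/q)^t$. Let $\nu(e)$ be the number of traversals of the bond $e$, and $n_\gamma(e)$ the number counted with a sign for the direction.

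The average over $\phi$ keeps exactly those pairs $\gamma\sim\gamma'$ that have the same multiplicities $\nu(e)$. We say that such orbits belong to the same class. Using (3), we obtain the identity

$$
\frac{K}{\tau\rho^te^{-B\tau}}=e^{2B\tau^2}q^{-t}\sum_\gamma Y(\gamma), \tag{9}
$$

where

$$
Y(\gamma)=\frac1t\sum_{\gamma'\sim\gamma}\frac{A_\gamma\overline{A_{\gamma'}}}{|A_\gamma|^2}
\exp\Big(-\frac BN\sum_e\nu(e)(\nu(e)-1)-\frac y{4N}\sum_e\big(n_\gamma(e)-n_{\gamma'}(e)\big)^2\Big). \tag{10}
$$

If $\mathcal N$ is the number of orbits in the class of $\gamma$, then $|Y(\gamma)|\le\mathcal N/t$.

The role of the classical sum rule is played by mixing. Let $P$ be the transition matrix of the non-backtracking random walk on the directed bonds. By Friedman's theorem [22], for every $\epsilon>0$ and with probability tending to one, all adjacency eigenvalues $\lambda$ of $G$ except the largest satisfy $|\lambda|\le2\sqrt q+\epsilon$. We take $2\sqrt q+\epsilon<d$.

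By Proposition 3.1 of [23], $qP$ is then unitarily equivalent to a block diagonal matrix. Its blocks are the number $q$, which belongs to the constant vector, numbers $\pm1$, and bounded triangular $2\times2$ matrices whose eigenvalues solve $u^2-\lambda u+q=0$. Consequently $P^k(e,f)=N^{-1}+O(e^{-ck})$ for some $c>0$, and

$$
P^k(e,f)=\frac{1+o(1)}N\qquad\text{uniformly for }k\ge\tfrac12\ln^2N . \tag{11}
$$

In particular there are $q^t(1+o(1))$ orbits. At most $tNq^{t/2}$ of them are repetitions of shorter orbits, and these can be dropped from any sum in which they are weighted by at most a power of $t$.

## 5 Off-diagonal contributions

A class is a connected subgraph $H\subset G$ together with multiplicities $\nu(e)\ge1$ that add up to $t$. We denote by $|H|$ its number of bonds, and by $\chi$ the number of bonds minus the number of vertices. For a vertex $v$ of $H$ we define

$$
\nu(v)=\frac12\sum_{e\ni v}\nu(e),\qquad \mu(v)=\max_{e\ni v}\nu(e),\qquad \delta(v)=\nu(v)-\mu(v).
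$$

Here $\nu(v)$ is the number of visits to $v$, and $\delta(v)\ge0$ because orbits do not backtrack. At each vertex we single out one bond of multiplicity $\mu(v)$. A prime on a sum or product means that it runs over the other bonds of $H$ at $v$, so that $\sum'\nu(e)=\mu(v)+2\delta(v)$. The amount of repetition in the class is measured by

$$
m=\sum_{v:\,\mu(v)\ge2}\mu(v)\le t .
$$

If $\chi=0$, then $H$ is a cycle and $\mathcal N\le2t$. If $\chi\ge1$, then $H$ consists of at most $2\chi$ branch vertices, of degree three or more, joined by at most $3\chi$ chains whose inner vertices have degree two. The multiplicity is constant along a chain. We call the chains of multiplicity one links and denote their number by $j$.

At a branch vertex of degree $k$ at most $2(k-2)$ links can end. For $k=3$ this holds because the multiplicities have an even sum. Since $\sum(k-2)=2\chi$, we have

$$
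j\le2\chi .
$$

Equality holds only if the multiplicities at every branch vertex are $(1,1,1,1)$ or $(2,1,1)$. We then call the class regular. Its orbits have $\chi$ disjoint 2-encounters, each of which is a crossing or a chain traversed twice.

Below, $C$ and $c$ denote positive constants that do not depend on $N$ or on the class, and $N$ is assumed to be large.

### 5.1 Small subgraphs

We generate $G$ by a uniformly random pairing of the $N$ bond ends. The result is a simple graph with probability bounded away from zero, and it is then uniformly distributed [24]. So upper bounds on expectations carry over, up to a constant. We write $\mathbb E$ for the average over $G$.

Call $G$ sparse if every subgraph with $n\le t$ vertices has at most

$$
\Big(1+\frac{C_0}{\ln N}\Big)\,n \tag{12}
$$

bonds. The expected number of sets of $n$ vertices that span at least $n+k$ bonds is at most

$$
\binom Vn2^{dn}\Big(\frac{2dn}N\Big)^{n+k}\le C^n\Big(\frac{2n}V\Big)^k\le C^nN^{-k/3}.
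$$

For $k=\lfloor C_0n/\ln N\rfloor+1$ this is at most $(Ce^{-C_0/6})^nN^{-1/6}$. We fix $C_0\ge1$ so large that the sum over $n$ converges. Then $G$ is sparse with probability tending to one.

We also need the expected number of copies in $G$ of a given graph $H$ with $|H|\le t$. Since $t^2=O(N)$, it is at most

$$
C\,\frac{\prod_{v\in H}Vd\,q^{\deg v-1}}{(N-1)(N-3)\cdots(N-2|H|+1)}\le C\,q^{|H|+\chi}N^{-\chi}. \tag{13}
$$

### 5.2 The number of partner orbits

Replace each bond $e$ by $\nu(e)$ labelled copies. An orbit of the class can be assigned to the copies in $\prod_e\nu(e)!$ ways. The labelled orbit is determined by its first directed copy and by a pairing of the ends of the copies at each vertex. Two copies of the same bond are never paired.

At a given vertex we first choose partners for the $\mu$ copies of the distinguished bond, and then pair the remaining $2\delta$ ends. This gives

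$$
\mathcal N\le2tW,\qquad W=\prod_v\frac{(\mu+2\delta)!}{2^\delta\,\delta!}\Big/\prod_e\nu(e)!\,, \tag{14}
$$

where we have suppressed the argument $v$. In $W^2$ we assign one factor $1/\nu(e)!$ to each end of $e$. Using $(2\delta)!\le4^\delta\delta!^2$ and $\sum_v(\mu+\delta)=t$, we find

$$
q^{|H|-t}W^2\le q^\chi\prod_v q\,\pi_v\;q^{\delta}\binom{\mu+2\delta}{2\delta},\qquad
\pi_v=\frac{(\mu+2\delta)!}{\prod'\nu(e)!}\,q^{-\mu-2\delta}. \tag{15}
$$

The number $\pi_v$ is the probability that $\mu+2\delta$ balls, thrown at random into $q$ boxes, have the occupation numbers $\nu(e)$.

Call a vertex with $\mu\ge2$ unbalanced if one of the bonds in $\sum'$ has $\nu(e)>\frac34(\mu+2\delta)$, and balanced otherwise. Since $1/q\le\frac12$, Hoeffding's inequality gives $\pi_v\le e^{-\mu/8}$ at an unbalanced vertex. At a vertex of degree two we have $q\pi_v=q^{1-\mu}$, which equals one for $\mu=1$ and is at most $e^{-\mu/8}$ otherwise. Hence

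$$
\prod_vq\,\pi_v\le q^{2\chi}e^{-L/8},\qquad L=\sum_{v\ \rm unbalanced}\mu(v). \tag{16}
$$

We now show that on a sparse graph $\sum\delta(v)$ is small and $L$ is large. For an integer $k\ge2$, apply (12) to the subgraph formed by the bonds with $\nu(e)\ge k$. Its vertices are those with $\mu(v)\ge k$.

Let $0\le\vartheta<1$, and put $\psi(1)=0$ and $\psi(k)=k^{1-\vartheta}$ for $k\ge2$. Multiplying the $k$-th inequality by $\psi(k)-\psi(k-1)\ge0$ and summing over $k$ gives

$$
\sum_e\psi(\nu(e))\le\Big(1+\frac{C_0}{\ln N}\Big)\sum_v\psi(\mu(v)).
$$

We write twice the left-hand side as a sum over the vertices and their bonds. Bonds of multiplicity one meet vertices with $\mu\ge2$ only at the ends of chains, of which there are at most $6\chi$. Therefore

$$
\sum_{v:\,\mu\ge2}\Big({\sum}'\nu(e)^{1-\vartheta}-\mu^{1-\vartheta}\Big)\le\frac{2C_0}{\ln N}\sum_{v:\,\mu\ge2}\mu^{1-\vartheta}+6\chi . \tag{17}
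$$

For $\vartheta=0$ the bracket equals $2\delta$. The vertices with $\mu=1$ have $2\delta=\deg v-2$, and so

$$
\sum_v\delta(v)\le\frac{C_0m}{\ln N}+4\chi . \tag{18}
$$

Next suppose that $m>0$ and choose $\vartheta=16C_0/(16C_0+\ln m)$. Then $\vartheta\ge16C_0/\ln N$, because $m\le t=O(\sqrt N)$. Every bracket in (17) is non-negative, since $\nu(e)\le\mu\le\sum'\nu(e)$. At a balanced vertex we have more,

$$
{\sum}'\nu(e)^{1-\vartheta}\ge(4/3)^\vartheta(\mu+2\delta)^{1-\vartheta}\ge(1+\vartheta/4)\,\mu^{1-\vartheta}.
$$

Thus (17) implies

$$
\sum_{v\ \rm balanced}\mu^{1-\vartheta}\le\frac12\sum_{v:\,\mu\ge2}\mu^{1-\vartheta}+\frac{24\chi}\vartheta .
$$

The rest of the sum over $\mu\ge2$ comes from unbalanced vertices and is at most $L$. Since $\mu^\vartheta\le m^\vartheta\le e^{16C_0}$ and $1/\vartheta\le1+\ln m$, we obtain

$$
L\ge c_1m-24\chi(1+\ln m),\qquad c_1=\tfrac12e^{-16C_0}. \tag{19}
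$$

As $L\ge0$, it follows that for every $\epsilon>0$

$$
e^{-L/8}\le e^{-L/48}\le(em)^{\chi/2}e^{-c_1m/48}\le C_\epsilon^\chi\,\chi^{\chi/2}e^{-(c_1/48-\epsilon)m}.
$$

The final bound also holds for $m=0$.

For the remaining factors in (15) we use $\binom nk\le(1+\epsilon)^n\epsilon^{-k}$ if $\mu\ge2$, and $1+2\delta\le3^\delta$ if $\mu=1$. By (18) their product is at most $C_\epsilon^\chi\exp(\epsilon m+C_\epsilon m/\ln N)$. Choosing $\epsilon$ small, we conclude that every class with $\chi\ge1$ on a sparse graph satisfies

$$
q^{|H|-t}W^2\le C^\chi\chi^{\chi/2}e^{-cm}. \tag{20}
$$

### 5.3 The sum over all classes

We count, up to isomorphism, the weighted graphs with given $\chi\ge1$, $m$ and $j$.

First, the branch vertices and chains form a connected multigraph. It is specified by a spanning tree with at most $2\chi$ vertices and by $\chi+1$ further edges. There are at most $C^\chi\binom{4\chi^2+\chi}{\chi+1}\le C^\chi\chi^\chi$ possibilities, and at most $2^{3\chi}$ ways to select the links.

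Second, the lengths and multiplicities of the other chains are at most $6\chi$ positive integers. Their sum is at most $2\sum_{\nu(e)\ge2}\nu(e)\le dm$. This leaves at most $\binom{dm+6\chi}{6\chi}\le C_\epsilon^\chi e^{\epsilon m}$ possibilities.

Third, the total length of the links is now fixed, so for $j\ge1$ their lengths can be chosen in at most $t^{j-1}/(j-1)!$ ways. If $j=0$ then $t\le dm$. In both cases the number of choices is at most $(j+dm)\,t^{j-1}/j!$. Sparsity implies $2\chi\le t$, and we have

$$
\frac{t^j}{j!}\le\frac{t^{2\chi}}{(2\chi)!}\Big(\frac{2\chi}t\Big)^{2\chi-j}\le C^\chi N^\chi\chi^{-2\chi}\Big(\frac{2\chi}t\Big)^{2\chi-j}.
$$

By (14), one class contributes at most $4t\,q^{-t}W^2$ to $q^{-t}\sum_\gamma\mathcal N/t$. Only weighted graphs that obey (20) can occur in a sparse graph. Multiplying the three counts by (13) and using (20), we arrive at

$$
\mathbb E\Big[\mathbf 1_{\rm sparse}\;q^{-t}\sum_{\gamma\ {\rm with}\ \chi,m,j}\frac{\mathcal N}t\Big]\le C^\chi\chi^{-\chi/2}e^{-cm}\Big(\frac{2\chi}t\Big)^{2\chi-j}. \tag{21}
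$$

For an irregular class the last factor is at most $2\chi/t$. For a regular class with a link of length at most $\ln^2N$, the third count is reduced by a factor $C\chi^2\ln^2N/t$. We call these two kinds of classes exceptional.

The bound (21) is summable in $\chi$, $m$ and $j$, even with additional weights. For every fixed $p\ge0$ we get

$$
\mathbb E\Big[\mathbf 1_{\rm sparse}\;q^{-t}\sum_{\gamma:\,\chi\ge1}\frac{\mathcal N}t\,3^\chi(\chi+m)^p\Big]\le C_p , \tag{22}
$$

and the exceptional classes contribute only $O(\ln^2N/t)$ to this sum. In particular, all pairs of irregular orbits together are negligible in (9).

### 5.4 Orbit pairs with 2-encounters

We now evaluate the surviving terms. For $b=0$ the encounter weight found below is that of [18].

An orbit has a parallel encounter of length $\ell\ge0$ if two of its stretches arrive at a vertex along different bonds, share the next $\ell$ bonds, and leave along different bonds. For $\ell=0$ we require all four bonds to be different. An antiparallel encounter is defined in the same way, with the second stretch reversed. A crossing thus counts once as a parallel and once as an antiparallel encounter, corresponding to its two reconnections.

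The partners of a regular orbit are obtained by reconnecting a set $I$ of encounters, at most one at each crossing. If the result is a single closed curve, it gives $2t$ orbits. Each reconnection contributes a factor $\zeta$ to the ratio of amplitudes in (10). For $\ell\ge1$ we have $\zeta=1$, because $\sigma$ is symmetric. For $\ell=0$, with passages $a\to c$ and $a'\to c'$,

$$
\zeta=(q/\rho)^2\,\sigma_{ca}\sigma_{c'a'}\overline{\sigma_{c'a}\sigma_{ca'}} .
$$

Every encounter, reconnected or not, also carries the factor $e^{-2B\ell/N}$. For those not in $I$ we write it as $1+(e^{-2B\ell/N}-1)$ and expand the product. This leads us to define, for any orbit and a fixed integer $J$,

$$
Y_J(\gamma)=\sum_{I,I'}g_I\prod_{I}\zeta\,e^{-2B\ell/N}\prod_{I'}\big(e^{-2B\ell/N}-1\big). \tag{23}
$$

The sum is over disjoint sets $I$ and $I'$ that contain at most $J$ encounters in total, each of length at most $J$. All their stretches must be entered at times that are more than $\ln^2N$ apart.

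To define $g_I$, mark the entrance times of $I$, divided by $t$, on a circle of unit length, and reconnect the circle there. If this gives several curves, then $g_I=0$. If it gives one curve, in which arcs of total length $r$ are reversed, then $g_I=e^{-y\tau r}+e^{-y\tau(1-r)}$.

We compare $Y_J$ with $Y$. They are equal for a simple cycle. Suppose next that $\gamma$ is regular, is not exceptional, and has $\chi+m\le J$. Then (23) contains all its partners, and only the magnetic exponents differ from those in (10). If no link is reversed, both exponents vanish. Otherwise their ratio is $1+O(J^2/\ln^2N)$, because all links are long. So $Y-Y_J\to0$ for these orbits, uniformly in $\gamma$ and $y$.

For any regular orbit $|Y_J|\le2\cdot3^\chi$. For any orbit with $\chi\ge1$ we have $|Y_J|\le C_J(\chi+m)^{2J}$, since there are at most $d(\chi+m)$ visits to vertices with $\nu(v)\ge2$. Moreover $\mathcal N/t\ge1$ unless the orbit is a repetition. We apply (22) with $p=2J$ to the exceptional classes, and with $p=1$ to the regular classes with $\chi+m>J$. This gives

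$$
\limsup_{N\to\infty}\;\mathbb E\Big[\mathbf 1_{\rm sparse}\;q^{-t}\sum_\gamma|Y(\gamma)-Y_J(\gamma)|\Big]\le\frac CJ . \tag{24}
$$

It remains to sum (23) over $\gamma$ on a graph that obeys (11). Fix the times and the bonds of all stretches, including the bonds by which they arrive and leave. The number of orbits that contain them, divided by $q^t$, is $1+o(1)$ times a product of one factor $1/(Nq^{\ell+1})$ for each stretch. So the sums over the bonds of different encounters factorise.

An encounter of either orientation with $\ell\ge1$ can be placed in $Nq^{\ell-1}q^2(q-1)^2$ ways. Its weight is therefore $(q-1)^2q^{-\ell-1}/N$. For $\ell=0$ we sum $\zeta$ over all four bonds and subtract the terms with $a=a'$ or $c=c'$. Terms with other coinciding bonds vanish because $\sigma_{aa}=0$. This gives

$$
\frac V{(Nq)^2}\,\frac{q^2}{\rho^2}\Big[\mathrm{Tr}(\sigma\sigma^\dagger)^2-2d\rho^2+\frac{d\rho^2}q\Big]=\frac1N\Big(\omega-1+\frac1q\Big).
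$$

Let $N\to\infty$ and then $J\to\infty$. The total weights of an encounter in $I$ and of one in $I'$, multiplied by $N$, become

$$
\omega-1+\frac1q+\sum_{\ell\ge1}\frac{(q-1)^2}{q^{\ell+1}}e^{-2b\ell}=\omega-\beta,\qquad
\sum_{\ell\ge1}\frac{(q-1)^2}{q^{\ell+1}}\big(e^{-2b\ell}-1\big)=-\beta .
$$

The sums over the entrance times turn into integrals by dominated convergence. An encounter in $I'$ has two orientations and asymptotically $t^2/2$ positions, so the sum over $I'$ gives $e^{-\beta s^2}$. For the sum over $I$ we define $F_0=g(0)$ and

$$
F_k(\tilde y)=\sum\int_{0<w_1<\dots<w_{2k}<1}g(r)\,dw_1\cdots dw_{2k}. \tag{25}
$$

The sum runs over those pairings of the $2k$ points, with each pair marked as parallel or antiparallel, that reconnect the circle into one curve. As before, $r$ is the reversed length. There are $2^k(2k-1)!!$ marked pairings, so $F_k\le2/k!$, which justifies the limit $J\to\infty$.

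With probability tending to one, $G$ is sparse and obeys (11). From (9), (24) and Markov's inequality we therefore obtain, in probability,

$$
\frac{K}{\tau\rho^te^{-B\tau}}\longrightarrow e^{(2b-\beta)s^2}\sum_{k\ge0}\big[(\omega-\beta)s^2\big]^kF_k(\tilde y). \tag{26}
$$

## 6 GOE-GUE transition

To finish the proof we have to show that $\sum_kz^kF_k(\tilde y)=F(z,\tilde y)$. It is enough to treat finite $\tilde y$, since $\tilde y=\infty$ then follows by dominated convergence. We use two known devices. Encounter diagrams are generated by a matrix model whose dimension is sent to zero [2, 25], and diffusion of a matrix acts on a ratio of determinants as diffusion of its arguments [26, 27]. The identities we need are derived below, as identities between formal power series in $z$.

Let $X$ now denote a $2n\times2n$ matrix, let $\partial_{ik}=\partial/\partial X_{ik}$, and put

$$
\Delta_1=\sum_{i,k}\partial_{ik}\partial_{ki},\qquad \Delta_2=\sum_{i,k}\partial_{ik}^2 .
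$$

Let $A$ be a complex antisymmetric matrix with $n$ eigenvalues $\eta=\tilde y/2$ and $n$ eigenvalues $-\eta$. Then

$$
\sum_kz^kF_k=e^{-\eta}\,[n]\;e^{z(\Delta_1+\Delta_2)/2}\,\mathrm{Tr}\,e^X\Big|_{X=A}, \tag{27}
$$

where $[n]$ denotes the coefficient of the first power of $n$.

To see this, expand $\mathrm{Tr}\,e^X$ about $A$ in a time-ordered series, with insertions of $X-A$ at $w_1<\dots<w_{2k}$. The derivatives pair the insertions, with $\Delta_1$ producing parallel and $\Delta_2$ antiparallel reconnections. On a reversed arc $A$ is replaced by $A^T=-A$. Each closed curve therefore gives $\mathrm{Tr}\,e^{wA}=2n\cosh\eta w$, where $w$ is its signed length. The coefficient of $n$ selects single curves, for which $w=1-2r$ and $2e^{-\eta}\cosh\eta w=g(r)$.

Now consider

$$
Z=\frac{\det(v-X)}{\det(u-X)},\qquad u=p-\frac h2,\quad v=p+\frac h2,\qquad \Box=\partial_u^2-\partial_v^2=-2\partial_p\partial_h .
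$$

With $G_u=(u-X)^{-1}$, direct differentiation gives

$$
\Delta_1Z=\Box Z-2Z\,\mathrm{Tr}\,G_uG_v,\qquad
\Delta_2Z=2Z\,\mathrm{Tr}\big(G_uG_u^T-G_uG_v^T\big).
$$

We have $\partial_uZ=-Z\,\mathrm{Tr}\,G_u$, $\partial_vZ=Z\,\mathrm{Tr}\,G_v$ and $G_uG_v=(G_u-G_v)/h$. For antisymmetric $X$ we also have $\mathrm{Tr}\,G_uG_v^T=\mathrm{Tr}(G_u+G_v)/(u+v)$. It follows that

$$
\Delta_1Z=h\,\Box\Big(\frac Zh\Big),\qquad
(\Delta_1-\Delta_2)Z=\frac1f\,\Box(fZ),\qquad f=\frac{2u}{v^2-u^2}=\frac1h-\frac1{2p}. \tag{28}
$$

The first identity holds for all $X$ and the second for antisymmetric $X$. The second can be iterated, because $\Delta_1-\Delta_2=-\frac12\sum(\partial_{ik}-\partial_{ki})^2$ differentiates only in antisymmetric directions.

We split the exponent in (27) as $z\Delta_1-\frac z2(\Delta_1-\Delta_2)$ and define

$$
\Psi(h,X)=\oint\frac{dp}{2\pi i}\,e^p\,\frac Zh ,
$$

with a large contour. This function is entire in $h$, and $\Psi(0,X)=\mathrm{Tr}\,e^X$. The first identity in (28) and an integration by parts give $\Delta_1\Psi=2\partial_h\Psi$. Hence $e^{z\Delta_1}\mathrm{Tr}\,e^X=\Psi(2z,X)$.

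At $X=A$ we have $Z=e^{n\Lambda}$ with $\Lambda=\ln[(v^2-\eta^2)/(u^2-\eta^2)]$. The second identity in (28), together with $1/(hf)=p/u$, now yields

$$
e^\eta\sum_kz^kF_k=\oint\frac{dp}{2\pi i}\,e^p\Big(1+\frac{h/2}{p-h/2}\Big)\,e^{z\partial_p\partial_h}(f\Lambda)\Big|_{h=2z}. \tag{29}
$$

This is evaluated with the inverse Laplace transform $\oint\frac{dp}{2\pi i}e^{pw}$, which maps $\Lambda$ to

$$
\hat\Lambda(w,h)=\frac4w\cosh(\eta w)\sinh\frac{hw}2 .
$$

Division by $p-a$ becomes convolution with $e^{aw}$, and $e^{z\partial_p\partial_h}$ becomes the shift $h\to h-zw$. Thus (29) equals $\Phi(1)+z\int_0^1e^{z(1-w)}\Phi(w)\,dw$, where

$$
\Phi(w)=\frac{\hat\Lambda\big(w,z(2-w)\big)}{z(2-w)}-\frac12\int_0^w\hat\Lambda\big(w',z(2-w)\big)\,dw' .
$$

The first term of $\Phi(1)$ is $2\cosh\eta\,\sinh(z/2)/(z/2)$. After exchanging the order in the double integral, the other terms become $\int_0^1\frac4w\cosh(\eta w)\,T(w)\,dw$, with

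$$
\begin{aligned}
T(w)&=-\frac12\sinh\frac{zw}2+\frac{e^{z(1-w)}}{2-w}\sinh\frac{zw(2-w)}2-\frac z2\int_w^1e^{z(1-w')}\sinh\frac{zw(2-w')}2\,dw'\\
&=\frac w4\sum_\pm\frac{e^{z(1-w^2/2)}-e^{\pm zw/2}}{2\pm w}.
\end{aligned}
$$

Altogether,

$$
e^\eta\sum_kz^kF_k=2\cosh\eta\,\frac{\sinh(z/2)}{z/2}+\int_{-1}^1\cosh(\eta w)\,\frac{e^{z(1-w^2/2)}-e^{zw/2}}{2+w}\,dw .
$$

The substitution $w=2r-1$ turns the right-hand side into $e^\eta F(z,\tilde y)$. Together with (26), this proves the theorem.

For comparison with earlier results we expand (5),

$$
F=(1+e^{-\tilde y})\Big(1+\frac{z^2}{24}\Big)+\int_0^1e^{-\tilde yr}\Big[z+2r(1-r)z^2+\frac{1-5(r-\frac12)^2+8(r-\frac12)^4}6\,z^3\Big]dr+O(z^4).
$$

With $z=(M-2B)\tau^2$, the coefficients of $z$, $z^2$ and $z^3$ reproduce the terms of highest degree in $2B-M$ for one, two and three 2-encounters in table 3 of [10]. At $\tilde y=0$ the series begins $2+z+\frac5{12}z^2+\frac{41}{360}z^3$, and at $\tilde y=\infty$ it begins $1+\frac1{24}z^2+\frac1{1920}z^4$. These are the terms of the GOE and GUE expansions of [10] that survive for many channels.

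## 7 Conclusions

We have determined the parametric form factor of the time delay for almost all large regular graphs with equi-transmitting vertices and leads, on the time scale $\tau\sim M^{-1/2}$. On this scale the finitely many terms of [10] are replaced by the closed expression (5). It contains all orders in $(M-2B)\tau^2$ and the full dependence on $y\tau$, and by (8) it is also the limit of the RMT integral. Equation (6) shows in addition how the result changes when the loss or the perturbation in a single step is not small.

No selection of orbit pairs was assumed. The estimate (21) covers every pair that survives the phase average, and it uses the absence of small dense subgraphs to control orbits that traverse the same bonds many times. The independence of different encounters follows from mixing. For this model and time scale, this answers the question raised in [10] of whether other orbit pairs contribute.

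The proof bounds the discarded pairs in absolute value, which is possible because a typical orbit of length $\sqrt N$ has a bounded number of encounters. It does not reach fixed $M$ with $\tau$ of order one, where cancellations between diagrams are essential. It also relies on the random bond phases and Gaussian perturbations of the model. For a cavity, the corresponding control of the actions of periodic orbits is not provided by our method.

## References

1. M. Sieber and K. Richter, Phys. Scr. T90 (2001) 128.
2. S. Müller, S. Heusler, P. Braun, F. Haake and A. Altland, Phys. Rev. E 72 (2005) 046207.
3. S. Müller, S. Heusler, A. Altland, P. Braun and F. Haake, New J. Phys. 11 (2009) 103025.
4. J. Kuipers and M. Sieber, *Semiclassical universality of parametric spectral correlations*, arXiv:nlin/0608008.
5. T. Nagao, P. Braun, S. Müller, K. Saito, S. Heusler and F. Haake, *Semiclassical theory for parametric correlation of energy levels*, arXiv:nlin/0607070.
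6. K. Saito, T. Nagao, S. Müller and P. Braun, *Semiclassical theory for universality in quantum chaos with symmetry crossover*, arXiv:0906.2033.
7. G. Berkolaiko, H. Schanz and R. S. Whitney, Phys. Rev. Lett. 88 (2002) 104101.
8. N. Lehmann, D. V. Savin, V. V. Sokolov and H.-J. Sommers, Physica D 86 (1995) 572.
9. Y. V. Fyodorov, D. V. Savin and H.-J. Sommers, Phys. Rev. E 55 (1997) R4857, arXiv:cond-mat/9701108.
10. J. Kuipers and M. Sieber, *Semiclassical expansion of parametric correlation functions of the quantum time delay*, Nonlinearity 20 (2007) 909, arXiv:nlin/0608059.
11. J. Kuipers, D. V. Savin and M. Sieber, New J. Phys. 16 (2014) 123018.
12. M. Novaes, *Semiclassical theory of transport*, arXiv:2604.13193.
13. Y. V. Fyodorov and D. V. Savin, *Random matrix theory for chaotic wave scattering and transport*, arXiv:2606.10957.
14. G. Casati, G. Maspero and D. L. Shepelyansky, *Relaxation process in a regime of quantum chaos*, arXiv:cond-mat/9706103.
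15. K. M. Frahm, *Quantum relaxation in open chaotic systems*, arXiv:cond-mat/9707206.
16. D. V. Savin and V. V. Sokolov, *Quantum versus classical decay laws in open chaotic systems*, arXiv:cond-mat/9707187.
17. B. Gutkin and V. Al. Osipov, *Clustering of periodic orbits and ensembles of truncated unitary matrices*, arXiv:1305.0059.
18. B. Gutkin and V. Al. Osipov, *Universality in spectral statistics of "open" quantum graphs*, arXiv:1308.2356.
19. J. M. Harrison, U. Smilansky and B. Winn, J. Phys. A 40 (2007) 14181.
20. T. Kottos and U. Smilansky, J. Phys. A 36 (2003) 3501.
21. Y. V. Fyodorov and H.-J. Sommers, JETP Lett. 72 (2000) 422.
22. J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008), no. 910.
23. E. Lubetzky and Y. Peres, *Cutoff on all Ramanujan graphs*, Geom. Funct. Anal. 26 (2016) 1190.
24. B. Bollobás, European J. Combin. 1 (1980) 311.
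25. S. Müller and M. Novaes, *Full perturbative calculation of spectral correlation functions for chaotic systems in the unitary symmetry class*, arXiv:1807.10186.
26. T. Guhr, Ann. Phys. 250 (1996) 145.
27. E. Brézin and S. Hikami, Phys. Rev. E 55 (1997) 4067.
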